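# A short proof of Kapranov's functional equation for Kac–Moody Eisenstein series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapranov's motivic Eisenstein series counts parabolic extensions of a $G$-bundle across a negative curve on a surface. We prove its meromorphy and its functional equation under the affine Weyl group, for every split simple simply connected group, over every field and in every genus. The proof uses no Kac–Moody group or central extension. Finiteness follows from one Riemann–Roch inequality. The affine coroots appear because the degree of a parabolic bundle, viewed as a function on the alcove, is an average of Euler characteristics. We then deduce Kapranov's Hall–Littlewood formula for rational curves from the functional equation.

## 1. The theorem and previous work

### 1.1. The series

Let $S$ be a smooth projective surface over a field $k$. Let $X\subset S$ be a smooth irreducible curve of genus $g$ with $X^2=-d<0$. As in [K], we assume that $X$ has a line bundle of degree one.

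Let $G\supset B\supset T$ be a split simple simply connected group of rank $r$, a Borel subgroup and a split maximal torus. Write $\Lambda$ for the cocharacter lattice, $W$ for the Weyl group, $\theta$ for the highest root, $h$ for the Coxeter number and $\rho^\vee$ for the half-sum of the positive coroots. Normalize the invariant form on $\Lambda_{\mathbb R}$ by $(\theta^\vee,\theta^\vee)=2$.

The second Chern number of a $G$-bundle $P$ on $S$ is characterized by $c_2(V_P)=\kappa_Vc_2(P)$ for all representations $V=\bigoplus V_\mu$. Here $V_P$ is the associated bundle and $\kappa_V$ is the Dynkin index:
$$\sum_\mu \dim V_\mu\;\mu(x)\mu(x')=\kappa_V\,(x,x').$$

Fix a $G$-bundle $P^\circ$ on $S^\circ=S\setminus X$. A **triple** $c=(P,\tau,\pi)$ consists of a $G$-bundle $P$ on $S$, an isomorphism $\tau:P|_{S^\circ}\to P^\circ$, and a $B$-reduction $\pi$ of $P|_X$. Triples over a Noetherian $k$-scheme $Z$ are defined in the same way on $S_Z=S\times Z$. They have no nontrivial automorphisms.

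Put $n=c_2(P)$. Define $a\in\Lambda$ by requiring that the line bundle $\pi^\mu$ associated with a weight $\mu$ have degree $-\mu(a)$. The **degree** of $c$ is $\gamma(c)=(n,a,d)$. Let $M(\gamma)$ be the moduli functor of triples of degree $\gamma$.

We take classes $[Z]$ in $\mathcal M_k=K_0(\mathrm{Var}_k)[\mathbb L^{-1}]$, where $\mathbb L=[\mathbb A^1]$. This covers every motivic measure for which $\mathbb L$ is invertible. Set
$$E=\sum_{n,a}[M(n,a,d)]\,q^nz^av^d,\qquad 
\zeta(u)=\sum_{j\ge0}[\mathrm{Sym}^jX]u^j=\frac{\Phi(u)}{(1-u)(1-\mathbb Lu)} .$$
We will see in §3 that $\Phi$ is a polynomial of degree $2g$.

### 1.2. The affine Weyl group

Identify an exponent $\gamma=(n,a,e)$ with the function
$$\gamma(x)=n+(a,x)+\tfrac e2(x,x)\qquad(x\in\Lambda_{\mathbb R}).$$
The group $\widehat W=W\ltimes\Lambda$ acts on exponents by $(w\gamma)(x)=\gamma(w^{-1}x)$.

The affine roots are the functions $\alpha=\beta+j$, with $\beta$ a root and $j\in\mathbb Z$. The simple ones are $\alpha_0=1-\theta$ and the simple roots $\alpha_1,\dots,\alpha_r$ of $G$. An affine root is positive if it is positive on the alcove $\{\alpha_0>0,\dots,\alpha_r>0\}$. The coroot $\alpha^\vee$ is the multiple of the function $\alpha$ with linear part $(\beta^\vee,\cdot)$. For example, $\alpha_0^\vee=(1,-\theta^\vee,0)$.

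For a weight $\mu$, put $\langle\mu+j,\gamma\rangle=\mu(a)-je$. The simple reflections then act by
$$s_i\gamma=\gamma-\langle\alpha_i,\gamma\rangle\alpha_i^\vee .$$
The element $\hat\rho=(0,\rho^\vee,-h)$ satisfies $\langle\alpha_i,\hat\rho\rangle=1$ for all $i$. Hence
$$\hat\rho-w\hat\rho=\sum_{\alpha\in\operatorname{Inv}(w)}\alpha^\vee,\qquad \operatorname{Inv}(w)=\{\alpha>0:w^{-1}\alpha<0\}.$$

Let $\operatorname{ht}$ be the linear form with $\operatorname{ht}\alpha_i^\vee=1$ for all $i$ and $\operatorname{ht}(0,0,1)=0$. Put
$$y^\gamma=\mathbb L^{\operatorname{ht}\gamma}q^nz^av^e,\qquad w(y^\gamma)=y^{w\gamma}.$$
This is the twisted action of [K, (7.2.1)]. Finally, put
$$p=2g+1,\qquad f(u)=(1-\mathbb Lu)\,\Phi(u/\mathbb L),\qquad D=\prod_{\alpha>0}f(y^{\alpha^\vee}).$$

**Theorem 1** ([K, Theorems 3.4.1 and 3.4.4], with the finiteness they require).

(a) *Each $M(\gamma)$ is a scheme of finite type. It is empty for $n$ below some $n_0$. For each $n$ there is $a_n\in\Lambda$ such that $M(n,a,d)$ is empty unless $a-a_n$ is a sum of positive coroots. In particular, the formal product $N=DE$ is defined.*

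(b) *For every $w\in\widehat W$,*
$$N=(-1)^{l(w)}\,y^{p(\hat\rho-w\hat\rho)}\;wN. \tag{1}$$

(c) *Apply a motivic measure with values in a field $A$ and with $\mathbb L\ne0$. Then $N$ and $D$ are analytic on the whole torus with coordinates $(z,v)$ over $A((q))$, and $N$ is a theta function of level $d+ph$. The series $E$ converges where all $|y^{\alpha_i^\vee}|<1$, and it continues to the meromorphic function $N/D$. This function satisfies*
$$E=\prod_{\alpha\in\operatorname{Inv}(w)}\mathbb L^{1-g}\frac{\zeta(y^{\alpha^\vee})}{\zeta(y^{\alpha^\vee}/\mathbb L)}\;\cdot\; wE. \tag{2}$$
*Its poles are bounded by $D$, whose factors are the denominators in (2) before cancellation.*

**Normalization.** The printed formulas in [K] contain slips, which are corrected above.

* The element $w$ is missing from the argument of $E$ in 3.4.1, and signs in the exponents of 3.4.4 are reversed.
* The shift $\mathbb L^{\operatorname{ht}\alpha^\vee-1}$ is omitted for non-simple coroots.
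* The factor $(\beta^\vee,\beta^\vee)/2$ is omitted from the constant term of $\alpha^\vee$.
* The contribution $ph$ of $\hat\rho$ to the level is omitted.

The printed formulas do fail literally. Take the trivial bundle and the exceptional curve of a blow-up, and apply Theorem 7 below. For $SL_2$, the coefficient of $q^0v$ in $N$ is $(1+\mathbb L)(1-y^{\alpha_1^\vee})$, which forces the sign of the exponent in (1). For $SL_3$, the coefficient of $q^0v$ in $E$ has a pole along $\mathbb L^3z^{\theta^\vee}=1$, which the printed denominator lacks.

### 1.3. Previous work and what is new

For finite-dimensional groups over function fields, the functional equation is due to Harder [H]. Theorem 1 is due to Kapranov, and his is the only proof I know in this generality. Following Garland, Lee and Lombardo [LL] prove convergence of the affine series over global function fields, and functional equations for its constant term. Lee, Liu and Oliver [LLO] prove convergence for other Kac–Moody groups. Patnaik [P] develops the geometric viewpoint, and Braverman and Kazhdan [BK] announce further results over finite fields.

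We keep two ideas from [K], and prove both here. One is the count of subsheaves of a rank two bundle, which goes back to Laumon [La]. The other is Drinfeld's observation that (1) can be checked coefficientwise for simple reflections. The rest of the argument is replaced.

| Step | In [K] | Here |
|---|---|---|
| Finiteness | Contraction of $X$, three boundedness statements, Grothendieck–Riemann–Roch, Kleiman's criterion, Harder's reduction theory | Inequality (3) |
| Relation of $c_2$ to affine coroots | The Brylinski–Deligne extension, $K_2$-gerbes, the Gersten conjecture, formal gluing, torsors under a sheaf of Kac–Moody groups | Integral (8) |
| The reflection $s_0$ | A separate argument, with further moduli spaces on formal neighbourhoods | The same argument as for every $s_i$ |

The deduction in §6 of Kapranov's second main result from Theorem 1 replaces his Gindikin–Karpelevich computation. His intermediate statement for abstract ribbons [K, 6.1.5] is neither needed nor reproved.

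The tools themselves are classical. The lattices in §4 are those of Bruhat–Tits theory. Passing to a root of the local equation is standard for parabolic $G$-bundles [TW]. The integral (8) is the parabolic Euler characteristic of Maruyama and Yokogawa [MY]. Beyond the basic structure of reductive groups, Theorem 1 uses Riemann–Roch, Serre duality, cohomology and base change, the existence of Quot and Picard schemes, and the fact that $GL(V)/G$ is affine for reductive $G$ [R].

## 2. Finiteness

We prove Theorem 1(a). Fix a faithful representation $V$. Let $V^\circ$ be the associated bundle on $S^\circ$. Let $\mathcal V$ be a vector bundle on $S$ extending it, for instance the double dual of a coherent extension.

**One inequality.** For any vector bundle $\mathcal F$ on $S$, we have $H^0(X,\mathcal F(jX)|_X)=0$ for $j\gg0$, because $X^2<0$. So the union $H^0(S^\circ,\mathcal F)=\bigcup_jH^0(S,\mathcal F(jX))$ stabilizes and is finite-dimensional.

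Let $(P,\tau)$ be an extension of $P^\circ$ over a field containing $k$, with $c_2(P)=n$. Let $\mathcal H$ be $\mathcal Hom(\mathcal V,V_P)$ or its dual. By Serre duality and restriction to $S^\circ$, the numbers $h^0(\mathcal H)$, $h^0(\mathcal H(-X))$ and $h^2(\mathcal H(-X))$ are bounded independently of $(P,\tau)$ and $n$. By Riemann–Roch, $\chi(\mathcal H(-X))=\text{const}-n\kappa_V\dim V$. Therefore, for a constant $C$,
$$0\le h^0(X,\mathcal H|_X)\le h^0(\mathcal H)+h^1(\mathcal H(-X))\le C+n\kappa_V\dim V. \tag{3}$$
In particular, $n$ is bounded below.

Now fix $n$, and choose $m>0$ such that $md+1-g$ exceeds the right side of (3). A nonzero section of $\mathcal H(jX)|_X$ embeds a line bundle of degree $jd$ into $\mathcal H|_X$. So there is no such section for $j\ge m$. By cohomology and base change, the same holds for a family over any Noetherian $Z$. Hence the identification of $V_P$ with $\mathcal V$ on $S^\circ_Z$ and its inverse have poles of order less than $m$, and
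$$\mathcal V(-mX)_Z\subset V_P\subset\mathcal V(mX)_Z. \tag{4}$$

**Representability.** The second inclusion in (4) is injective on every fibre, so its cokernel is $Z$-flat. The Hilbert polynomial of the cokernel is determined by $n$, and determines $n$. Thus $V_P$ defines a point of a fixed Quot scheme of $\mathcal V(mX)/\mathcal V(-mX)$. Let $Q$ be the open subscheme over which the universal subsheaf $\mathcal U\subset\mathcal V(mX)$ is locally free.

Embed the affine variety $GL(V)/G$ as a closed orbit in a representation of $GL(V)$. Let $\mathcal U'$ be the bundle associated with $\mathcal U$ by this representation. The $G$-structure $P^\circ$ is a section of $\mathcal U'$ over $S^\circ_Q$, hence a section of $\mathcal U'(jX)$ for some $j$.

After a base change $Z\to Q$, this $G$-structure extends to $\mathcal U$ exactly when the section is regular, and the extension is unique. Indeed, a regular section stays in the closed orbit because $S_Z^\circ$ is schematically dense. Regularity means the vanishing of a section of $\mathcal U'(jX)/\mathcal U'$. This sheaf is flat with proper support over $Q$, so the condition defines a closed subscheme $M_n\subset Q$. It represents the pairs $(P,\tau)$ with $c_2(P)=n$.

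The $B$-reductions of degree $a$ are sections of $P|_X/B$ with a fixed Hilbert polynomial. They form an open subscheme of a relative Hilbert scheme over $M_n$, so $M(n,a,d)$ is of finite type.

Finally, for a fundamental weight $\omega$, the line bundle $\pi^\omega$ embeds in the bundle on $X$ associated with the corresponding fundamental representation. The $h^0$ of that bundle is bounded over $M_n$. So $-\omega(a)+1-g$ is bounded above for every $\omega$, which gives $a_n$. ∎

## 3. Line subbundles of a rank two bundle

We use the following standard principle of motivic integration.

**Lemma 2.** *Let $Z_1,\dots,Z_s\to Y$ be morphisms of $k$-schemes of finite type, and let $b_1,\dots,b_s\in\mathcal M_k$. If $\sum b_j[(Z_j)_\xi]=0$ in $\mathcal M_{k(\xi)}$ for every point $\xi\in Y$, then $\sum b_j[Z_j]=0$. In particular, a morphism that is bijective on $K$-points for all fields $K\supset k$ gives an equality of classes.*

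*Proof.* Take a generic point $\xi$ of $Y_{\rm red}$. After clearing a power of $\mathbb L$, the relation at $\xi$ follows from finitely many isomorphisms and closed immersions. These spread out over an open neighbourhood of $\xi$. Apply Noetherian induction to the complement. In the last assertion, each reduced fibre is $\operatorname{Spec}k(\xi)$. ∎

Let $\mathcal W$ be a rank two bundle on $X_K$, where $K\supset k$ is a field. The **index** of a line subbundle $\ell$ is $\deg(\mathcal W/\ell)-\deg\ell$. Let $\operatorname{Sub}_\varepsilon(\mathcal W)$ be the scheme of line subbundles of index $\varepsilon$.

**Lemma 3.** *We have $\Phi(u)=\mathbb L^gu^{2g}\Phi(1/\mathbb Lu)$. For $\varepsilon\equiv\deg\mathcal W \pmod 2$, write*
$$(1-\mathbb L^2u)\Phi(u)\sum_j[\operatorname{Sub}_{\varepsilon+2j}(\mathcal W)]u^j=\sum_j\nu_j\,(\mathbb Lu)^j .$$
*Then $\nu_j=-\nu_{p-\varepsilon-j}$, and $\nu_j=0$ if $2j=p-\varepsilon$.*

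*Proof.* For a bundle $\mathcal F$ of rank $s$, let $Q_j(\mathcal F)$ be the Quot scheme of its invertible subsheaves of degree $-j$. Put
$$\zeta_{\mathcal F}=\sum_j[Q_j(\mathcal F)]u^j,\qquad \Phi_{\mathcal F}=(1-u)(1-\mathbb L^su)\zeta_{\mathcal F}.$$
Since $X$ has a divisor of degree one, all components of its Picard scheme are isomorphic. For the same reason, each point of that scheme is represented by a line bundle over its residue field.

Let $\mathcal L$ have degree $-j$, and write $h^i=h^i(\mathcal F\otimes\mathcal L^{-1})$. The fibre of $Q_j(\mathcal F)$ over $\mathcal L$ is $\mathbb P^{h^0-1}$. By Serre duality, the fibre of $Q_{2g-2-j}(\mathcal F^*)$ over $\mathcal L^{-1}\otimes\omega_X^{-1}$ is $\mathbb P^{h^1-1}$. Also
$$h^0-h^1=\chi_j:=\deg\mathcal F+s(j+1-g).$$
Let $\{m\}$ denote the Laurent polynomial $(\mathbb L^m-1)/(\mathbb L-1)$. Since $\{h^0\}-\mathbb L^{\chi_j}\{h^1\}=\{\chi_j\}$, Lemma 2 gives
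$$[Q_j(\mathcal F)]-\mathbb L^{\chi_j}[Q_{2g-2-j}(\mathcal F^*)]=[\operatorname{Pic}^0]\,\{\chi_j\}.$$
The two-sided series $\sum_{j\in\mathbb Z}\{\chi_j\}u^j$ is annihilated by $(1-u)(1-\mathbb L^su)$. Hence, coefficientwise,
$$\Phi_{\mathcal F}(u)=\mathbb L^{\deg\mathcal F+sg}\,u^{2g}\,\Phi_{\mathcal F^*}(1/\mathbb L^su). \tag{5}$$
For $\mathcal F=\mathcal O$ this is the first assertion. It shows that $\Phi$ is a polynomial of degree $2g$.

Twist $\mathcal W$ so that its degree is $\varepsilon$. Subbundles of index $\varepsilon+2j$ then have degree $-j$. Every invertible subsheaf is uniquely a line subbundle twisted down by an effective divisor. By Lemma 2,
$$\zeta_{\mathcal W}=\zeta\cdot\sum_j[\operatorname{Sub}_{\varepsilon+2j}(\mathcal W)]u^j.$$
So the series in the statement is $(1-\mathbb Lu)\Phi_{\mathcal W}$.

Write $\Phi_{\mathcal W}=\sum\phi_j(\mathbb Lu)^j$. Since $\mathcal W^*\cong\mathcal W\otimes(\det\mathcal W)^{-1}$, we have $\Phi_{\mathcal W^*}=u^\varepsilon\Phi_{\mathcal W}$, and (5) becomes $\phi_j=\phi_{2g-\varepsilon-j}$. Both claims now follow from $\nu_j=\phi_j-\phi_{j-1}$. ∎

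## 4. The rank two bundle attached to a wall

Fix $i\in\{0,\dots,r\}$. Let $\beta$ be the linear part of $\alpha_i$, and let
$$F=\{x:\alpha_i(x)=0,\ \alpha_j(x)>0\text{ for }j\ne i\}$$
be the corresponding open wall of the alcove.

Write $\beta=w\alpha_j$ with $w\in W$ and $j\geq1$. Let $V'$ be the irreducible representation with fundamental highest weight $\omega_j$, and put $\mu_0=w\omega_j$. The only weights of $V'$ in $\mu_0+\mathbb Q\beta$ are $\mu_0$ and $\mu_0-\beta$, each of multiplicity one. Their weight spaces span a plane $\Pi$, on which the root $SL_2$ of $\beta$ acts by its standard representation.

Choose a faithful representation $V=V'\oplus V''$. Choose a rational point $x\in F$ such that, for all weights $\mu,\mu'$ of $V$,
$$\mu(x)-\mu'(x)\in\mathbb Z\ \Longrightarrow\ \mu-\mu'\in\mathbb Q\beta. \tag{6}$$
This excludes only finitely many hyperplanes of $F$.

### 4.1. A local computation

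Let $R$ be a local $k$-algebra, let $\lambda$ be a non-zero-divisor in its maximal ideal, and put $\bar R=R/\lambda$. Let $I\subset G(R)$ be the preimage of $B(\bar R)$. Define a decreasing family of lattices
$$V^t=\bigoplus_\mu\lambda^{\lceil t-\mu(x)\rceil}R\otimes V_\mu\qquad(t\in\mathbb R).$$
Let $G_x\subset G(R[1/\lambda])$ be their common stabilizer. It consists of the elements whose block $V_{\mu'}\to V_\mu$ has entries in $\lambda^{\lceil\mu'(x)-\mu(x)\rceil}R$ for all $\mu,\mu'$. By (6), **$G_x$ does not change when $x$ moves slightly within $F$**.

Put $t_0=\mu_0(x)$. The graded piece $V'^{\,t_0}/V'^{\,>t_0}$ is identified with $\Pi\otimes\bar R$ by dropping the powers of $\lambda$. It contains the line $\ell=V'_{\mu_0}\otimes\bar R$.

**Lemma 4.** *We have $I\subset G_x$, and $\sigma\mapsto\sigma\ell$ is a bijection $G_x/I\to\mathbb P(\Pi)(\bar R)$.*

*Proof.* Choose $m>0$ with $mx\in\Lambda$. Put $R'=R[\varpi]/(\varpi^m-\lambda)$, a local ring, and $\lambda^x=(mx)(\varpi)$. By the description of the blocks, $\sigma$ lies in $G_x$ if and only if $\lambda^x\sigma\lambda^{-x}\in G(R')$.

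For such $\sigma$, let $\bar\sigma\in G(\bar R)$ be the reduction of this conjugate modulo $\varpi$. Its block $V_{\mu'}\to V_\mu$ vanishes unless $\mu(x)-\mu'(x)\in\mathbb Z$. By (6), $\bar\sigma$ therefore lies in the centralizer $H$ of the maximal subtorus of $\ker\beta$. This is the Levi subgroup with roots $\pm\beta$. It acts on $\Pi$, with $H/TU_\beta=\mathbb P(\Pi)$, and $\sigma$ acts on $\Pi\otimes\bar R$ as $\bar\sigma$.

Now $\beta(x)$ is $0$ if $i>0$ and $-1$ if $i=0$. The root elements $u_{\pm\beta}(b\lambda^{\mp\beta(x)})$, for $b\in R$, lie in $G_x$ and reduce to $u_{\pm\beta}(\bar b)$. Elementary matrices act transitively on the projective line over a local ring, so $G_x$ acts transitively. It remains to prove
$$I=\{\sigma\in G_x:\bar\sigma\in (TU_\beta)(\bar R)\}.$$

The big cell of $G$ is open and contains $B$ and $TU_\beta$. Since $R$ and $R'$ are local, an element of either side factors uniquely as
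$$\sigma=\prod_{\eta<0}u_\eta(b_\eta)\cdot\sigma_0\cdot\prod_{\eta>0}u_\eta(b_\eta),\qquad \sigma_0\in T(R),\quad b_\eta\in R[1/\lambda]. \tag{7}$$
For the right side, factor $\lambda^x\sigma\lambda^{-x}$ and conjugate back. The factors descend because $R'$ is faithfully flat over $R$.

A product (7) lies in $I$ exactly when $b_\eta\in R$ for $\eta>0$ and $b_\eta\in\lambda R$ for $\eta<0$. It lies in the right side exactly when
$$\lambda^{\beta(x)}b_\beta\in R'\quad\text{and}\quad \lambda^{\eta(x)}b_\eta\in\varpi R'\ \text{ for }\eta\ne\beta.$$
These conditions agree for $\eta\ne\pm\beta$, because then $0<|\eta(x)|<1$ and $\eta(x)$ has the sign of $\eta$. They also agree for $\eta=\pm\beta$, because $(\beta,\beta(x))$ is $(\alpha_i,0)$ or $(-\theta,-1)$. ∎

### 4.2. Panels

Let $c=(P,\tau,\pi)$ be a triple over $Z$. A **frame** of $c$ is a local trivialization of $P$ taking $\pi$ to the standard reduction. Frames exist étale locally. Let $R$ be the strict henselization of $S_Z$ at a point of $X_Z$, and let $\lambda$ be an equation of $X$. Through $\tau$, the frames form one $I$-orbit in $P^\circ(R[1/\lambda])$. Conversely, each such orbit defines the germ of a triple.

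Transporting the lattices $V^t$ by frames gives vector bundles $V^t(c)$ on $S_Z$ that extend $V^\circ$. They are well defined because $I\subset G_x$, and they commute with base change. In the same way we obtain a rank two bundle on $X_Z$ with a line subbundle:
$$\ell(c)\subset\mathcal W(c)=V'^{\,t_0}(c)/V'^{\,>t_0}(c).$$
The **$i$-panel** of $c$ is the set of triples $c'$ with $V^t(c')=V^t(c)$ for all $t$, as extensions of $V^\circ$. Equivalently, the frames of $c$ and $c'$ differ everywhere by elements of $G_x$.

**Proposition 5.**

(a) *The map $c'\mapsto\ell(c')$ is a bijection from the $i$-panel of $c$ to the set of line subbundles of $\mathcal W(c)$.*

(b) *Over a field, $\ell(c)$ has index $\langle\alpha_i,\gamma(c)\rangle$. For $c'$ in the $i$-panel of $c$,*
$$\gamma(c')=\gamma(c)+\bigl(\deg\ell(c)-\deg\ell(c')\bigr)\,\alpha_i^\vee .$$

*Proof.* (a) Triples have no automorphisms and satisfy étale descent. So both sides are the global sections of étale sheaves of sets on $S_Z$. Away from $X_Z$, both stalks are a point. On $X_Z$, the map of stalks is the bijection of Lemma 4.

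(b) Filter $V\otimes R[1/\lambda]$ by ordering the terms $\lambda^jV_\mu$ according to the value of $\mu+j$ at a general point of the alcove. By (7), $I$ preserves this filtration and acts on each graded piece $\lambda^j\bar R\otimes V_\mu$ through the character $\mu$ of $B(\bar R)$. Globally, this piece is the sum of $\dim V_\mu$ copies of the line bundle
$$\pi^\mu\otimes\mathcal O(-jX)|_X,\qquad\text{of degree }-\mu(a)+jd=-\langle\mu+j,\gamma(c)\rangle .$$
The bundles $\ell(c)$ and $\mathcal W(c)/\ell(c)$ are the pieces of $V'$ with $\mu+j=\mu_0$ and $\mu+j=\mu_0-\alpha_i$. This gives the index.

Compare $V^t(c)$ and $V_P$ with a common subsheaf $V_P(-JX)$, $J\gg0$. Adding the Euler characteristics of the graded pieces gives
$$\chi(S,V^t(c))=-\kappa_Vn+\sum_\mu\dim V_\mu\,\lceil t-\mu(x)\rceil\,\mu(a)+C(x,t),$$
where $C(x,t)$ is independent of $c$. We have $\int_0^1\lceil t-s\rceil\,dt=1-s$ and $\sum_\mu\dim V_\mu\cdot\mu=0$. Therefore
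$$\boxed{\ \int_0^1\chi(S,V^t(c))\,dt=-\kappa_V\bigl(n+(a,x)\bigr)+C(x).\ } \tag{8}$$

So the affine function $\gamma(c')-\gamma(c)$ vanishes at $x$. The group $G_x$, and hence the panel, is unchanged when $x$ moves slightly in $F$. The function therefore vanishes on an open part of $F$, and is a multiple of $\alpha_i^\vee$. Pairing with $\alpha_i$ and using the formula for the index determines the multiple. ∎

For $SL_2$ and $i=0$, take $V$ to be the standard representation. The lattices are then the twists of the elementary modification $\ker(V_P\to V_P|_X/\pi^{\omega_1})$, and (8) is the usual formula for its Euler characteristic.

**Corollary 6.** *Fix $\gamma$, put $\varepsilon=\langle\alpha_i,\gamma\rangle$, and let $j$ range over a finite set of integers. There are morphisms from the schemes $M(\gamma+j\alpha_i^\vee)$ to a scheme $Y$ of finite type with the following properties.*

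1. *Two triples have the same image exactly when they lie in the same $i$-panel.*
2. *For each $\xi\in Y$ in the union of the images, there is a rank two bundle $\mathcal W_\xi$ on $X_{k(\xi)}$ such that $M(\gamma+j\alpha_i^\vee)_\xi\cong\operatorname{Sub}_{\varepsilon+2j}(\mathcal W_\xi)$ for all these $j$.*

*Proof.* Up to twists by $X$, each universal triple has finitely many lattices $V'^{\,t}$ and $V''^{\,t}$. The schemes in question are of finite type, so these lattices satisfy bounds of the form (4). As in §2, they define morphisms to a finite product $Y$ of finite unions of Quot schemes. This gives property 1.

At $\xi$, define $\mathcal W_\xi$ as the quotient of the two lattices that define $\mathcal W$. Choose a field extension of $k(\xi)$ over which $\xi$ comes from a triple. Over that field, $\mathcal W_\xi$ is a rank two bundle on $X$, and the morphisms $c\mapsto\ell(c)$ are isomorphisms by Proposition 5. Both properties descend to $k(\xi)$. ∎

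## 5. Proof of Theorem 1(b) and (c)

**The functional equation.** Put $w\cdot\gamma=w(\gamma-p\hat\rho)+p\hat\rho$, so that
$$s_i\cdot\gamma=\gamma+(p-\langle\alpha_i,\gamma\rangle)\alpha_i^\vee .$$
Call a series $\sum\nu(\gamma)y^\gamma$ **$i$-alternating** if $\nu(s_i\cdot\gamma)=-\nu(\gamma)$ for all $\gamma$, and $\nu(\gamma)=0$ whenever $s_i\cdot\gamma=\gamma$.

We claim that $f(y^{\alpha_i^\vee})E$ is $i$-alternating. Write $y^{\alpha_i^\vee}=\mathbb Lu$. The part of this series with exponents in $\gamma+\mathbb Z\alpha_i^\vee$ is
$$\mathbb L^{-\operatorname{ht}\gamma}y^\gamma\;(1-\mathbb L^2u)\Phi(u)\sum_j[M(\gamma+j\alpha_i^\vee)]u^j .$$
So the conditions at $\gamma$ are linear relations among finitely many classes $[M(\gamma+j\alpha_i^\vee)]$. By Corollary 6 and Lemma 3, these relations hold over every point of $Y$. Lemma 2 proves the claim.

The series $D/f(y^{\alpha_i^\vee})$ is $s_i$-invariant, since $s_i$ permutes the positive affine roots other than $\alpha_i$. Each coefficient of its product with $f(y^{\alpha_i^\vee})E$ is a finite sum, by part (a). Since $s_i\cdot(\gamma+\delta)=s_i\cdot\gamma+s_i\delta$, the product $N$ is $i$-alternating. (At a fixed exponent, the terms cancel in pairs or vanish.) The $s_i$ generate $\widehat W$, which proves (1).

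**Convergence.** Put $d'=d+ph>0$. Suppose that $\gamma=(n,a,d)$ occurs in $N$. Then so does every $w\cdot\gamma$, and its $q$-exponent is at least $n_0$. Taking translations for $w$ gives
$$n+(a-p\rho^\vee,b)+\tfrac{d'}2(b,b)\ge n_0\qquad\text{for all }b\in\Lambda .$$
Take $b$ to be a lattice point nearest to $-(a-p\rho^\vee)/d'$. We obtain
$$n\ge\frac{|a-p\rho^\vee|^2}{2d'}-\text{const}.$$
Nonzero elements of $A$ have absolute value one in $A((q))$. So $N$ converges uniformly on every affinoid of the torus.

The factors of $D$ tend to $1$ uniformly on affinoids, so $D$ is a nonzero analytic function. The formal inverse $D^{-1}$ is a power series over $A$ in the $y^{\alpha_i^\vee}$. Hence $E=ND^{-1}$ converges where all $|y^{\alpha_i^\vee}|<1$, and $N/D$ continues it meromorphically.

**Ellipticity.** Put $\tilde q=y^{(1,0,0)}$, and define $\tilde q^{\,b}z$ by $(\tilde q^{\,b}z)^a=\tilde q^{(a,b)}z^a$. For translations, (1) reads
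$$N(z)=\tilde q^{\;d'(b,b)/2-p(\rho^\vee,b)}\;y^{(0,d'b,0)}\;N(\tilde q^{\,b}z)\qquad(b\in\Lambda).$$
This is the transformation law of a theta function of level $d'$. Its solutions are determined by the coefficients of $z^a$ for $a$ in a set of representatives of $\Lambda/d'\Lambda$. They therefore form a finite-dimensional space over $A((q))$.

**Equation (2).** The products $D$ and $wD$ differ only in that $f(y^{\alpha^\vee})$ is replaced by $f(y^{-\alpha^\vee})$ for $\alpha\in\operatorname{Inv}(w)$. Dividing (1) by $D$ thus expresses $E$ as $wE$ times one factor for each $\alpha\in\operatorname{Inv}(w)$. With $u=y^{\alpha^\vee}$, Lemma 3 shows that this factor is
$$-u^p\,\frac{f(1/u)}{f(u)}=\frac{\mathbb L^{-g}(\mathbb L-u)\Phi(u)}{f(u)}=\mathbb L^{1-g}\frac{\zeta(u)}{\zeta(u/\mathbb L)} .$$
This completes the proof of Theorem 1. ∎

## 6. Rational curves

Kapranov's second main result [K, Theorem 7.3.1] concerns bundles induced from $T$ near the zero section of $\mathcal O_{\mathbb P^1}(-d)$. This is the case of the negative section of a Hirzebruch surface in the following theorem, again with the normalization of §1.2. Call $\gamma$ **antidominant** if $\langle\alpha_i,\gamma\rangle\le0$ for all $i$.

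**Theorem 7.** *Let $X=\mathbb P^1$, and suppose that there is a triple over $k$. Then there is a triple $c_0$ over $k$ whose degree $\gamma_0$ is antidominant. For any such triple,*
$$\mathbb L^{\operatorname{ht}\gamma_0}E=\sum_{w\in\widehat W}y^{w\gamma_0}\prod_{\alpha\in\operatorname{Inv}(w)}\frac{\mathbb L-y^{\alpha^\vee}}{1-\mathbb Ly^{\alpha^\vee}} . \tag{9}$$

With $\mathcal K=\prod_{\alpha>0}(1-\mathbb Ly^{\alpha^\vee})/(1-y^{\alpha^\vee})$, the right side is $\mathcal K^{-1}$ times the affine Hall–Littlewood function $\sum_ww(y^{\gamma_0}\mathcal K)$.

We use the affine Bruhat decomposition ([IM], [BT, §6.5]). For a complete discrete valuation ring $R$, it says that $I$ is the Borel subgroup of a Tits system in $G(R[1/\lambda])$ with Weyl group $\widehat W$.

*Proof.* **Existence of $c_0$.** Suppose that $\langle\alpha_i,\gamma(c)\rangle>0$. The bundle $\mathcal W(c)$ splits, so it has a line subbundle of index at most $0$. By Proposition 5, we can lower $\gamma(c)$ by a positive multiple of $\alpha_i^\vee$. By Theorem 1(a), this process stops.

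**Supports.** Write $\gamma\le\gamma'$ if $\gamma'-\gamma$ is a sum of simple affine coroots. An antidominant $\gamma$ satisfies $\gamma\le w\gamma$ for all $w$. The stabilizer $W_0$ of $\gamma_0$ is generated by simple reflections. It is finite, since it fixes the minimum point of the function $\gamma_0$. Put
$$C_w=w\gamma_0+\sum_{\alpha\in\operatorname{Inv}(w)}\mathbb Z_{\ge0}\,\alpha^\vee .$$
Every $\gamma\in C_w$ satisfies $w^{-1}\gamma\le\gamma_0\le w\gamma_0\le\gamma$. Consequently,
$$\gamma\in C_w\text{ antidominant}\ \Longrightarrow\ \gamma=w\gamma_0=\gamma_0. \tag{10}$$
Let $E'$ be the right side of (9), expanded in positive powers of the $y^{\alpha^\vee}$. Its $w$-term is supported in $C_w$, so each coefficient is a finite sum. By (10), its only antidominant term is $\sum_{w\in W_0}\mathbb L^{l(w)}\,y^{\gamma_0}$. We show that the same holds for the left side.

**Galleries.** Fix a reduced word $w=s_{i_l}\cdots s_{i_1}$ for each $w$. A $w$-gallery is a sequence $c_0,c_1,\dots,c_l$ in which $c_j\ne c_{j-1}$ lies in the $i_j$-panel of $c_{j-1}$. We claim that every triple over a field $K\supset k$ is the end of exactly one gallery.

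Let $R$ be the completed local ring of $S_K$ at the generic point of $X_K$. Since $B$-bundles over a field are trivial, every triple has a frame over $R$. Comparison with a frame of $c_0$ maps triples to $G(R[1/\lambda])/I$. This map is injective. Indeed, an isomorphism of $G$-bundles on a smooth surface extends across finitely many points, and a reduction on $X_K$ is determined generically.

By Lemma 4 and Proposition 5, each $i$-panel maps onto a coset $\sigma G_x/I$. Moreover $G_x=I\sqcup Is_iI$, because $u_\beta(\lambda^{-\beta(x)}R)\subset I$ is transitive on the lines other than $\ell$. The claim is now the Bruhat decomposition, together with the uniqueness of galleries of a given reduced type in a Tits system.

Distinct line subbundles $\ell,\ell'$ of $\mathcal W$ satisfy $\deg\ell'\le\deg(\mathcal W/\ell)$. By Proposition 5,
$$\gamma(c_j)\in s_{i_j}\gamma(c_{j-1})+\mathbb Z_{\ge0}\,\alpha_{i_j}^\vee .$$
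So a $w$-gallery ends in a degree in $C_w$. If that degree is antidominant, (10) shows that $w\in W_0$ and that all the added multiples vanish. Then every $c_j$ has degree $\gamma_0$.

For $w\in W_0$, these galleries form an open subscheme of an iterated fibre product of $M(\gamma_0)$ over the schemes $Y$ of Corollary 6. At each step, $\ell$ has index $0$, so $\mathcal W\cong\ell\oplus\ell$. The choices for the next triple thus form $\mathbb P^1$ minus a rational point. By Lemma 2,
$$[M(\gamma_0)]=\sum_{w\in W_0}\mathbb L^{l(w)}.$$

**Conclusion.** The difference $\Delta=\mathbb L^{\operatorname{ht}\gamma_0}E-E'$ is supported in degrees $\ge\gamma_0$ and has no antidominant term. Here $p=1$ and $\Phi=1$, so
$$DE'=\sum_w(-1)^{l(w)}y^{\hat\rho-w\hat\rho}\;w(y^{\gamma_0}D).$$
This series is antisymmetric under the dot action and is defined over the torsion-free ring $\mathbb Z[\mathbb L]$. It is therefore $i$-alternating for all $i$. By §5, so is $D\Delta$.

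Suppose that $\Delta\ne0$, and take an exponent $\gamma$ of least height in $\Delta$. It is also an exponent of least height in $D\Delta$. For each $i$, the exponent $s_i\cdot\gamma=\gamma+(1-\langle\alpha_i,\gamma\rangle)\alpha_i^\vee$ occurs in $D\Delta$ and differs from $\gamma$. Hence $\langle\alpha_i,\gamma\rangle\le0$ for all $i$, a contradiction. ∎

## References

[BK] A. Braverman, D. Kazhdan, *Representations of affine Kac–Moody groups over local and global fields: a survey of some recent results*, arXiv:1205.0870.

[BT] F. Bruhat, J. Tits, *Groupes réductifs sur un corps local I*, Publ. Math. IHÉS 41 (1972).

[H] G. Harder, *Chevalley groups over function fields and automorphic forms*, Ann. of Math. 100 (1974), 249–306.

[IM] N. Iwahori, H. Matsumoto, *On some Bruhat decomposition and the structure of the Hecke rings of p-adic Chevalley groups*, Publ. Math. IHÉS 25 (1965).

[K] M. Kapranov, *The elliptic curve in the S-duality theory and Eisenstein series for Kac–Moody groups*, arXiv:math/0001005.

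[La] G. Laumon, *Faisceaux automorphes liés aux séries d'Eisenstein*, in Automorphic Forms, Shimura Varieties and L-functions I, Academic Press, 1990, 227–281.

[LL] K.-H. Lee, P. Lombardo, *Eisenstein series on affine Kac–Moody groups over function fields*, Trans. Amer. Math. Soc. 366 (2014), 2121–2165.

[LLO] K.-H. Lee, D. Liu, T. Oliver, *Convergence of Kac–Moody Eisenstein series over a function field*, arXiv:2203.08628.

[MY] M. Maruyama, K. Yokogawa, *Moduli of parabolic stable sheaves*, Math. Ann. 293 (1992), 77–99.

[P] M. Patnaik, *Geometry of loop Eisenstein series*, Ph.D. thesis, Yale University, 2008.

[R] R. W. Richardson, *Affine coset spaces of reductive algebraic groups*, Bull. London Math. Soc. 9 (1977), 38–41.

[TW] C. Teleman, C. Woodward, *Parabolic bundles, products of conjugacy classes, and Gromov–Witten invariants*, Ann. Inst. Fourier 53 (2003), 713–748.
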